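\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\def\Re{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Positive 2nd scalar curvature and projectivity]{Positive 2nd scalar curvature and projectivity without the Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni and Zheng proved that a compact K\"ahler manifold with positive 2nd scalar curvature has no nonzero holomorphic $2$-form, and hence is projective. In this note we derive their theorem from the inequality $2ab\le a^2+b^2$ and the second derivative test. At a maximum of Ni's comass, the real part of one coefficient of the form is a pluriharmonic lower barrier for $g_{1\bar1}+g_{2\bar2}$, and this contradicts the curvature assumption at once. The same argument applies to forms of any degree.
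\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^m,g)$ is a K\"ahler manifold with holomorphic tangent bundle $T'M$ and curvature tensor $R$. A unit vector $Z\in T'M$ has holomorphic sectional curvature $H(Z)=R(Z,\overline Z,Z,\overline Z)$. Answering a question of Yau, X. Yang \cite{Yang} showed that a compact $M$ with $H>0$ is projective. Ni and Zheng \cite{NZ2} found that it is enough for certain averages of $H$ to be positive. For a complex $k$-dimensional subspace $\Sigma\subset T'_xM$, they define the \emph{$k$-scalar curvature}
$$
S_k(x,\Sigma)=\frac{k(k+1)}{2}\int_{Z\in\Sigma,\ |Z|=1}H(Z)\,d\mu(Z),
$$
where $\mu$ is the uniform probability measure on the sphere. We write $S_k>0$ if this number is positive for all $x$ and $\Sigma$. A classical lemma of Berger identifies it with a trace.

\begin{lemma}\label{lem:berger}
In any unitary basis $E_1,\dots,E_k$ of $\Sigma$ one has $S_k(x,\Sigma)=\sum_{i,j=1}^kR_{i\bar ij\bar j}$.
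\end{lemma}

\begin{proof}
Write $Z=\sum z_iE_i$. The mean of $z_i\bar z_az_j\bar z_b$ over the unit sphere of $\mathbb C^k$ is $(\delta_{ia}\delta_{jb}+\delta_{ib}\delta_{ja})/(k(k+1))$. Now expand $H(Z)$ and use $R_{i\bar jj\bar i}=R_{i\bar ij\bar j}$.
\end{proof}

The purpose of this note is to give a simpler proof of the main theorem of \cite{NZ2}.

\begin{theorem}[Ni--Zheng]\label{thm:main}
If $(M^m,g)$ is a compact K\"ahler manifold with $S_2>0$, then $h^{2,0}(M)=0$ and $M$ is projective.
\end{theorem}

The original proof follows an argument from \cite{NZ1}. It replaces a holomorphic $2$-form $s$ by its highest nonvanishing power $s^k$, which is decomposable by the unitary normal form for skew-symmetric matrices. The $\partial\bar\partial$-Bochner formula for $2k$-forms then yields a subspace on which $S_{2k}\le0$, and one concludes from the fact that $S_2>0$ implies $S_{2k}>0$.

A second proof, due to Ni \cite[Section 3]{Ni}, is the closest to ours. It starts at a maximum of Whitney's \emph{comass} of $s$, the largest value of $|s|$ on a unitary frame. Near that point Ni constructs an auxiliary decomposable form, shows by comparison with the comass that its norm has a local maximum, and applies the Bochner formula to it.

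We take from Ni the idea of maximizing over unitary frames and using a barrier in normal coordinates at the maximum. What is new, to our knowledge, is the barrier itself,
$$
g_{1\bar1}+g_{2\bar2}-2\Re s(\partial_1,\partial_2)\ \ge\ 0,
$$
which is \emph{linear} in both the metric and the form. Under $\partial\bar\partial$ the form disappears, and the metric gives the curvature by definition. No norm of a form is ever differentiated, so neither the Bochner formula nor an auxiliary form is needed. The exterior powers, the normal form and the passage from $S_2$ to $S_{2k}$ are not needed either.

With one change of exponent, the argument also gives the following result, stated in \cite{NZ2} and proved in \cite{Ni}.

\begin{theorem}[Ni]\label{thm:higher}
If $(M^m,g)$ is a compact K\"ahler manifold with $S_k>0$, then $h^{p,0}(M)=0$ whenever $k\le p\le m$.
\end{theorem}

We mention that Tang \cite{Tang} extended Theorem \ref{thm:main} to quasi-positive $S_2$, by combining the original argument with an integral identity of S. Zhang and X. Zhang \cite{ZZ1}. Related curvature conditions are treated in \cite{DN}, and the structure of manifolds with $S_k\ge0$ in \cite{ZZ2}. The argument below is pointwise, and does not cover these semi-positive cases.

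\section{Projectivity when $S_2$ is positive}

We first recall \emph{normal coordinates} (cf. \cite[Chapter 0, Section 7]{GH}). Any unitary basis $\{E_i\}$ of $T'_{x_0}M$ extends to the coordinate fields $\partial_i=\partial/\partial z^i$ of a holomorphic chart in which $dg_{i\bar j}(x_0)=0$. In such a chart the defining formula for the curvature reads
\begin{equation}\label{eq:curv}
R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}\,g_{i\bar j}\qquad\text{at }x_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $s$ is a nonzero holomorphic $2$-form. The orthonormal pairs $(X,Y)$ in $T'M$ form a compact set, so $|s(X,Y)|$ attains a positive maximum on it, say at $E_1,E_2\in T'_{x_0}M$. Multiply $s$ by a constant so that $s(E_1,E_2)=1$. Then for all $x\in M$ and \emph{all} $X,Y\in T'_xM$,
\begin{equation}\label{eq:amgm}
2\Re s(X,Y)\ \le\ 2|X||Y|\ \le\ |X|^2+|Y|^2,
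\end{equation}
because removing from $Y$ its component along $X$ leaves $s(X,Y)$ unchanged and does not increase $|Y|$.

Take normal coordinates at $x_0$ with $\partial_1=E_1$ and $\partial_2=E_2$ there. By \eqref{eq:amgm}, the function
$$
u=g_{1\bar1}+g_{2\bar2}-2\Re s(\partial_1,\partial_2)
$$
is nonnegative, and $u(x_0)=0$. So $x_0$ is a minimum of $u$. Since $s(\partial_1,\partial_2)$ is holomorphic, its real part is killed by $\partial_j\partial_{\bar j}$. Hence, by \eqref{eq:curv} and Lemma \ref{lem:berger},
$$
0\ \le\ \sum_{j=1}^2\partial_j\partial_{\bar j}u\,(x_0)\ =\ -\sum_{i,j=1}^2R_{i\bar ij\bar j}\ =\ -S_2\big(x_0,\operatorname{span}\{E_1,E_2\}\big)\ <\ 0.
$$
This contradiction proves that $h^{2,0}(M)=0$.

Projectivity now follows by Kodaira's standard argument. By the Hodge decomposition, every class in $H^2(M,\mathbb R)$ is represented by a real harmonic $(1,1)$-form, and those close to the K\"ahler form are positive. So some rational class is K\"ahler, and a multiple of it is integral. A compact complex manifold with an integral K\"ahler class is projective, by the Kodaira embedding theorem \cite{Kod}.
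\end{proof}

\section{The higher degree case}

This section is not needed for Theorem \ref{thm:main}. We show that the same barrier recovers the general curvature inequality of \cite{Ni}.

\begin{proposition}[Ni]\label{prop:p}
Suppose that a compact K\"ahler manifold $M$ carries a nonzero holomorphic $p$-form $s$, with $p\ge1$. Then there are $x_0\in M$ and orthonormal vectors $E_1,\dots,E_p\in T'_{x_0}M$ such that
$$
\sum_{i=1}^pR(E_i,\overline E_i,v,\bar v)\le0\qquad\text{for all }v\in T'_{x_0}M.
$$
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_p\in T'_{x_0}M$ maximize $|s(X_1,\dots,X_p)|$ among all orthonormal $p$-tuples in $T'M$, and normalize $s$ so that $s(E_1,\dots,E_p)=1$. Gram--Schmidt orthogonalization gives $|s(X_1,\dots,X_p)|\le|X_1|\cdots|X_p|$ for arbitrary vectors at any point.

Take normal coordinates with $\partial_i=E_i$ at $x_0$ for $i\le p$, and put $f=s(\partial_1,\dots,\partial_p)$. Near $x_0$ there is a holomorphic branch of $f^{2/p}$ with value $1$ at $x_0$. By the arithmetic-geometric mean inequality,
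$$
p\Re f^{2/p}\ \le\ p\,(g_{1\bar1}\cdots g_{p\bar p})^{1/p}\ \le\ g_{1\bar1}+\dots+g_{p\bar p},
$$
with equality at $x_0$. Thus $u=\sum_{i=1}^pg_{i\bar i}-p\Re f^{2/p}$ has a local minimum at $x_0$. By \eqref{eq:curv},
$$
0\le\partial_v\partial_{\bar v}u\,(x_0)=-\sum_{i=1}^pR(E_i,\overline E_i,v,\bar v).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Let $p\ge k$. By unitary invariance, the mean of $H$ over the unit sphere of a $p$-dimensional subspace is the average of its means over the unit spheres of the $k$-dimensional subspaces inside it. Hence $S_p>0$. If there were a nonzero holomorphic $p$-form, we could take $v=E_1,\dots,E_p$ in Proposition \ref{prop:p} and add. By Lemma \ref{lem:berger} this would give $S_p\le0$ on the span of the $E_i$, a contradiction.
\end{proof}

\end{document}
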